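\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\font\cyr=wncyr10
\newcommand{\sha}{{\mbox{\cyr X}}}
\newcommand{\shpr}{\diamond}
\newcommand{\ot}{\otimes}
\newcommand{\bfk}{{\bf k}}
\newcommand{\bfone}{{\bf 1}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\calh}{{\mathcal H}}
\newcommand{\call}{{\mathcal L}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\frakn}{{\mathfrak n}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Mixable Shuffles, Reductive Groups and Hopf Algebras}
\author{Claude}
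\date{Autonomous unpublished manuscript}
\thanks{MSC-class: 17B38, 16T05, 14L15, 14R10}

\begin{abstract}
Free commutative Rota-Baxter algebras are known to contain large Hopf algebras.
We give necessary and sufficient conditions for the whole free algebra to be a
Hopf algebra. The conditions apply to all Hoffman sets over any commutative ring,
and to all finitely generated algebras over a field that is algebraically closed
or of characteristic zero. It turns out that the generating algebra need not be a
bialgebra, and that in positive characteristic the answer depends on the weight.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the question of which free commutative Rota-Baxter
algebras are Hopf algebras.

Fix an element $\lambda$ of a commutative ring $\bfk$. A Rota-Baxter operator of
weight $\lambda$ on a $\bfk$-algebra is a linear endomorphism $P$ satisfying
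\[
P(x)P(y)=P\big(xP(y)+P(x)y+\lambda xy\big)
\]
for all $x,y$. The identity goes back to Baxter~\cite{Ba}, and the first free
objects were built by Rota~\cite{Ro} and Cartier~\cite{Ca}. Guo and
Keigher~\cite{G-K} showed that the free commutative Rota-Baxter algebra on a
commutative algebra $A$ is $\sha_\lambda(A)=A\ot\sha^+_\lambda(A)$, where
$\sha^+_\lambda(A)$ is the mixable shuffle algebra of $A$.

Andrews, Guo, Keigher and Ono~\cite{A-G-K-O} made $\sha_\lambda(\bfk)$ into a
Hopf algebra. Ebrahimi-Fard and Guo~\cite{E-G} then identified mixable shuffles
with the quasi-shuffles of Hoffman~\cite{Ho}, whose Hopf algebra had also been
found by Newman and Radford~\cite{N-R}. They asked whether this Hopf algebra
extends further inside the free Rota-Baxter algebra on a Hoffman set. Their main
theorem extends it, over subfields of $\CC$, to a proper subalgebra containing
$\sha_\lambda(\bfk)$.

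Later work reached the whole free algebra for special generating algebras. Yu, Guo
and Thibon~\cite{Y-G-T} treated $A=\bfk[x]$, and Zhang, Gao and Guo~\cite{Z-G-G}
studied the noncommutative free algebra on a set. The most general results we know
are those of Zheng, Guo and Qiu~\cite{Z-G-Q} and of Guo, Xie and
Zhang~\cite{G-X-Z}. They make $\sha_\lambda(A)$ a bialgebra when $A$ is a
bialgebra, and a Hopf algebra when $A$ is also connected and filtered. All of
these are sufficient conditions, and in all of them the generating algebra has a
coproduct.

Our first goal is to settle the extension question of~\cite{E-G} for the whole
free algebra. For every nonzero commutative ring and every weight, we list the
Hoffman sets whose free Rota-Baxter algebra is a Hopf algebra. They are the free
commutative semigroups and, when a prime $p$ is zero in $\bfk$, those defined by a
triangular system of equalities between $p$-power powers. For these sets the Hopf
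algebra of~\cite{E-G} extends to the whole free algebra. For all others the free
algebra has no Hopf algebra structure of any kind.

Our second goal is to replace the Hoffman set by a finitely generated algebra $A$
over a perfect field, with no grading or coproduct. In characteristic zero,
$\sha_\lambda(A)$ is a Hopf algebra exactly when $A$ and the coordinate ring of a
reductive group become isomorphic after countably many variables are adjoined. In
characteristic $p$ the criterion involves truncated symmetric algebras of
projective modules, and it distinguishes weight zero from the other weights. (For
nonzero weight in characteristic $p$, we assume that each component of $\Spec A$
has a rational point.) As a result we obtain free Rota-Baxter algebras that are
Hopf algebras although $A$ has no bialgebra structure.

The sections are arranged as follows. Section~\ref{sec:shuffle} reviews mixable
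shuffles and determines the ring $\sha^+_\lambda(A)$ for finitely generated $A$
(Theorem~\ref{thm:ring}). Section~\ref{sec:Hopf} derives the two criteria
(Theorems~\ref{thm:hoffman} and~\ref{thm:main}) from three propositions on
retracts of Hopf algebras, which are proved in Section~\ref{sec:retract}.
Section~\ref{sec:examples} treats low dimensions and gives examples.

\section{Mixable shuffles, Lyndon words, and Frobenius bases}
\label{sec:shuffle}

Rings and algebras are commutative, and are unitary unless we say otherwise. The
base ring $\bfk$ is nonzero. We say that a $\bfk$-algebra \emph{is Hopf} if it
admits a coproduct, counit and antipode making it a Hopf algebra over $\bfk$.
Equivalently, its spectrum admits a group scheme structure. The letter $T$ always
denotes a countably infinite set of variables $t_1,t_2,\ldots$.

\subsection{Mixable shuffle algebras}

Let $A$ be an algebra, possibly without identity. The \emph{mixable shuffle
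algebra} is $\sha^+_\lambda(A)=\bigoplus_{n\geq0}A^{\ot n}$, with identity
$\bfone\in A^{\ot0}$. By~\cite{E-G} its product satisfies
\begin{equation}
(a\ot u)\shpr(b\ot v)=a\ot\big(u\shpr(b\ot v)\big)+b\ot\big((a\ot u)\shpr v\big)
+\lambda\,ab\ot(u\shpr v)
\label{eq:rec}
\end{equation}
for $a,b\in A$ and tensors $u,v$. For $\lambda=0$ this is the shuffle product. If
$\lambda$ is invertible, multiplication by $\lambda^n$ on $A^{\ot n}$ is an
isomorphism $\sha^+_\lambda(A)\to\sha^+_1(A)$. For unitary $A$, the algebra
underlying the free commutative Rota-Baxter algebra on $A$ is the tensor product
algebra~\cite{G-K}
\begin{equation}
\sha_\lambda(A)=A\ot\sha^+_\lambda(A).
\label{eq:free}
\end{equation}

For $w=a_1\ot\cdots\ot a_n$ write $w_{[i,j]}=a_i\ot\cdots\ot a_j$, which is
$\bfone$ if $j<i$. The deconcatenation
\[
\Delta(w)=\sum_{i=0}^n w_{[1,i]}\ot w_{[i+1,n]}
\]
and the projection onto $A^{\ot0}$ make $\sha^+_\lambda(A)$ a Hopf
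algebra~\cite{N-R,Ho}. This holds over any $\bfk$: the induction
in~\cite[Theorem~3.1]{Ho} uses only Eq.~(\ref{eq:rec}), and the antipode is
defined by recursion on the length.

A subalgebra $C$ of an algebra $\calh$ is a \emph{retract} of $\calh$ if some
algebra map $\rho:\calh\to C$ is the identity on $C$. By Eq.~(\ref{eq:free}), $A$
is a retract of $\sha_\lambda(A)$.

\subsection{Lyndon words}

For the rest of this section $\bfk$ is a field. Let $B$ be a totally ordered basis
of $A$. A \emph{word} is a pure tensor of elements of $B$, and words are ordered
lexicographically. Let $\call$ be the set of Lyndon words, that is, nonempty words
strictly smaller than all their nontrivial rotations. Each word factors uniquely
as
\[
w=l_1^{\ot n_1}\ot\cdots\ot l_r^{\ot n_r},\qquad l_1>\cdots>l_r\text{ in }\call .
\]
Radford's theorem (\cite{Ra}, \cite[Theorem~6.1]{Re}) says that, in the shuffle
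algebra over $\ZZ$,
\begin{equation}
\prod_i\frac{l_i^{\shpr n_i}}{n_i!}=w+\sum_{u<w}c_u u,\qquad c_u\in\ZZ_{\geq0},
\label{eq:radford}
\end{equation}
where $u$ runs over rearrangements of $w$. Put
$\call_p=\{l^{\ot p^j}\mid l\in\call,\ j\geq0\}$. The next lemma is known
\cite{Ra,Ha,G-X}. We include the proof because our $B$ need not be a semigroup.

\begin{lemma}\label{lem:lyndon}
\begin{enumerate}
\item In characteristic zero, $\sha^+_\lambda(A)$ is the polynomial algebra on
$\call$.
\item In characteristic $p$, the $\shpr$-monomials in the elements of $\call_p$
with all exponents less than $p$ form a basis of $\sha^+_\lambda(A)$. Moreover,
\begin{equation}
(a_1\ot\cdots\ot a_n)^{\shpr p}=\lambda^{(p-1)n}\,a_1^p\ot\cdots\ot a_n^p .
\label{eq:frob}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo shorter tensors, $\shpr$ is the shuffle product. So for the statements on
bases we may take $\lambda=0$. A word has finitely many rearrangements, so it is
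enough to match the monomials bijectively with their leading words. For (1) this
is Eq.~(\ref{eq:radford}).

For (2), write $n_i=\sum_j n_{ij}p^j$ in base $p$. Over $\ZZ$, the leading term of
a shuffle product depends only on the leading terms of the factors. Hence
$\prod_{i,j}(l_i^{\ot p^j})^{\shpr n_{ij}}$ has the same leading term as
$\prod_{i,j}\big(l_i^{\shpr p^j}/(p^j)!\big)^{\shpr n_{ij}}$. This term is $w$
times $\prod_i\big(n_i!/\prod_j((p^j)!)^{n_{ij}}\big)$, an integer prime to $p$ by
Legendre's formula.

By Eq.~(\ref{eq:rec}), the left side of Eq.~(\ref{eq:frob}) is a sum over all $r$
and all $p$-tuples of strictly increasing maps
$\{1,\ldots,n\}\to\{1,\ldots,r\}$ whose images cover the target. The summand is
$\lambda^{pn-r}c_1\ot\cdots\ot c_r$, where $c_s$ is the product of the letters
sent to $s$. Rotating a tuple does not change the summand. So only the tuple with
$p$ equal entries contributes, and it has $r=n$.
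\end{proof}

\subsection{Frobenius bases}

Let $\bfk$ be perfect of characteristic $p$ and let $A\neq0$ be finitely
generated. Denote by $h(A)$ the least $h\geq0$ such that $a^{p^h}=0$ for all
nilpotent $a\in A$. We call $A$ \emph{split} if every connected component of
$\Spec A$ has a $\bfk$-point. This is automatic if $\bfk$ is algebraically closed.

A \emph{string} is a sequence $b,b^p,b^{p^2},\ldots$ of distinct nonzero elements
which is either infinite, or has a finite length $e$ and satisfies $b^{p^e}=0$.

\begin{lemma}\label{lem:basis}
If $A$ is split, it has a basis $B$ which is the disjoint union of the primitive
idempotents and of strings. There is an infinite string if and only if
$\dim A>0$. The finite strings have length at most $h(A)$, and this length occurs
if $h(A)>0$.
\end{lemma}

\begin{proof}
Let $F(a)=a^p$, let $N$ be the nilradical and let $R=A/N$. Since $\bfk$ is
perfect, an injective $p$-semilinear map preserves linear independence. Now $F$
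embeds $\ker F^{e+1}/\ker F^e$ into $\ker F^e/\ker F^{e-1}$. So the usual
construction of a Jordan basis, descending from $e=h(A)$, gives a basis of $N$
consisting of finite strings with the stated lengths.

Embed $R$ into the product of the function fields of the irreducible components of
$\Spec R$, and choose a normal projective model of each field. The elements of $R$
have their poles along a fixed finite set of prime divisors. Let $R_n$ be the
space of elements of $R$ whose poles all have order at most $n$. Then $R_0$ is a
reduced finite dimensional algebra containing all idempotents of $R$. Since $A$ is
split, each field factor of $R_0$ maps to $\bfk$. Hence the primitive idempotents
are a basis of $R_0$.

For $n\geq1$, the map $F$ embeds $R_n/R_{n-1}$ into $R_{pn}/R_{pn-1}$. By
induction on $n$, choose $B_n\subset R_n$ representing a basis of $R_n/R_{n-1}$,
with $F(B_{n/p})\subseteq B_n$ whenever $p\mid n$. Then $\bigcup_{n\geq1}B_n$ is a
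disjoint union of infinite strings. It is empty exactly when $R=R_0$, that is,
when $\dim A=0$. Lift these strings to $A$ by lifting their first elements, lift
the idempotents to idempotents, and add the basis of $N$.
\end{proof}

\subsection{The ring structure}

In characteristic $p$ put
\[
D_e=\bfk[T]/(t^{p^e}\mid t\in T),\qquad E=\bfk[T]/(t^p-t\mid t\in T).
\]
These algebras and $\bfk[T]$ are Hopf, with the variables primitive.

\begin{theorem}\label{thm:ring}
Let $A\neq0$ be a finitely generated algebra over a perfect field $\bfk$.
\begin{enumerate}
\item In characteristic zero, $\sha^+_\lambda(A)\cong\bfk[T]$ if $A\neq\bfk$.
\item In characteristic $p$, $\sha^+_0(A)\cong D_1$.
\item In characteristic $p$, if $\lambda\neq0$, $A$ is split and $h=h(A)$, then
\[
\sha^+_\lambda(A)\cong
\begin{cases}
E\ot D_1\ot\cdots\ot D_h, & \dim A=0,\\
E\ot D_1\ot\cdots\ot D_h\ot\bfk[T], & \dim A>0.
\end{cases}
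\]
\end{enumerate}
\end{theorem}

Parts (1) and (2) are essentially in~\cite{Ra,Ho}. For part (3) we follow the
method that Guo and Xie~\cite{G-X} applied to certain ordered semigroups;
Lemma~\ref{lem:basis} is what allows a general $A$. For connected graded algebras,
Kuhn~\cite{Ku} showed that the Frobenius map determines the quasi-shuffle algebra.

\begin{proof}
The set $\call_p$ is countably infinite, and so is $\call$ if $A\neq\bfk$. Thus
(1) and (2) follow from Lemma~\ref{lem:lyndon}.

For (3) we may take $\lambda=1$. Let $B$ be as in Lemma~\ref{lem:basis}, ordered
so that each string is an increasing interval. Then $F:B\to B\cup\{0\}$ is
strictly increasing on the letters that it does not kill. Applied letter by
letter, it therefore sends $\call_p$ into $\call_p\cup\{0\}$, and it is injective
on the words that it does not kill. Lemma~\ref{lem:lyndon} gives a map
\[
\bfk[z_w\mid w\in\call_p]\big/(z_w^p-z_{F(w)})\longrightarrow\sha^+_1(A),
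\qquad z_w\mapsto w,
\]
where $z_0=0$. It is an isomorphism, since the monomials with exponents less than
$p$ span the source and go to a basis.

A word that is not fixed by $F$ has a letter in a string, so it is not in the
image of $F^n$ for large $n$. Thus $\call_p$ is a disjoint union of fixed words
and strings. Accordingly $\sha^+_1(A)$ is a tensor product with one factor
$\bfk[z]/(z^p-z)$ for each fixed word, one factor $\bfk[z]$ for each infinite
string, and one factor $\bfk[z]/(z^{p^e})$ for each string of length $e$. A word
in a finite string has a nilpotent letter, so $e\leq h$. A word in an infinite
string has a letter in an infinite string, so such words occur only if $\dim A>0$.

Each of these factors does occur. An idempotent letter is a fixed word, and the
first letter of a string in $B$ begins a string of the same length in $\call_p$.
If $b$ begins a string of length $h$ and $1\leq e<h$, then the Lyndon word
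$b\ot b^{p^{h-e}}$ begins a string of length $e$. For each of these words $w$, the
words $w^{\ot p^j}$, $j\geq0$, give infinitely many factors of the same kind.
\end{proof}

\section{Hopf algebra structures on free Rota-Baxter algebras}
\label{sec:Hopf}

Let $\bfk$ again be any nonzero ring. A \emph{Hoffman set}~\cite{Ho,E-G} is a
disjoint union $X$ of finite sets $X_n$ of elements of degree $n\geq1$, with a
commutative and associative product on $\bar X=X\cup\{0\}$. The element $0$ is
absorbing, and for each pair $a,b\in X$ either $ab=0$ or
$\deg ab=\deg a+\deg b$. Let $A_X$ be the nonunitary algebra with basis $X$, let
$\tilde A_X=\bfk\oplus A_X$, and let $\epsilon:\tilde A_X\to\bfk$ be the
projection.

The Hopf algebra of~\cite{A-G-K-O} is $\sha^+_\lambda(\bfk)$, with basis
$a_n=1^{\ot n}$ and coproduct
\begin{equation}
a_n\mapsto\sum_{i+j+m=n}(-\lambda)^j\,a_i\ot a_m .
\label{eq:agko}
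\end{equation}
Our starting point is the main theorem of~\cite{E-G}.

\begin{theorem}[Ebrahimi-Fard--Guo]\label{thm:EG}
Let $\bfk$ be a subfield of $\CC$. The subalgebra of $\sha^+_\lambda(\tilde A_X)$
generated by $\sha^+_\lambda(\bfk)$ and $\sha^+_\lambda(A_X)$ is a Hopf algebra
whose coproduct is {\rm(\ref{eq:agko})} on the former and deconcatenation on the
latter.
\end{theorem}

We will often use \emph{translation}. If $\calh$ is a Hopf algebra and
$\chi:\calh\to\bfk$ is an algebra map, then $(g,g')\mapsto g\chi^{-1}g'$ is
another group law on $\Spec\calh$. So $\calh$ has a Hopf algebra structure with
counit $\chi$. This gives an elementary first extension of Theorem~\ref{thm:EG}.

\begin{lemma}\label{lem:extend}
\begin{enumerate}
\item Over any $\bfk$, the algebra $\sha^+_\lambda(\tilde A_X)$ has a Hopf algebra
structure whose coproduct $\Delta_\chi$ is {\rm(\ref{eq:agko})} on
$\sha^+_\lambda(\bfk)$ and deconcatenation on $\sha^+_\lambda(A_X)$.
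\item For any algebra $A$, a given Hopf algebra structure on $\sha^+_\lambda(A)$
extends along $w\mapsto1\ot w$ to $\sha_\lambda(A)$ if and only if $A$ is Hopf.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\chi(\bfone)=1$ and $\chi(a)=\lambda\epsilon(a)$ for $a\in\tilde A_X$,
and let $\chi$ vanish on longer tensors. By Eq.~(\ref{eq:rec}), $\chi$ is
multiplicative. Its convolution inverse is
$\psi(b_1\ot\cdots\ot b_n)=(-\lambda)^n\epsilon(b_1\cdots b_n)$. Translating
$\Delta$ by $\chi$ gives
\[
\Delta_\chi(w)=\sum_{0\leq i\leq j\leq n}\psi(w_{[i+1,j]})\;
w_{[1,i]}\ot w_{[j+1,n]},
\]
which has the two required restrictions.

(2) If $A$ is Hopf, use the tensor product structure in Eq.~(\ref{eq:free}).
Conversely, given an extension, the kernel of the counit of $\sha^+_\lambda(A)$
generates a Hopf ideal of $\sha_\lambda(A)$, and the quotient is $A$.
\end{proof}

We now turn to arbitrary Hopf algebra structures on the whole free algebra. List
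the elements of $X$ that are not products as $x_1,x_2,\ldots$, in order of
nondecreasing degree. The list may be finite or infinite, and it generates $X$.
Let $z_i$ be a variable of degree $\deg x_i$.

\begin{definition}
The Hoffman set $X$ is \emph{free} if it is the free commutative semigroup on the
$x_i$. For a prime $p$, it is \emph{$p$-triangular} if $\bar X$ is presented, as a
commutative semigroup with zero, by the generators $z_i\mapsto x_i$ and relations
\[
z_i^{p^{e_i}}=u_i^{p^{e_i}},\qquad i\in I.
\]
Here $I$ is a subset of the indices, $e_i\geq1$, and $u_i$ is either $0$ or a
monomial in $z_1,\ldots,z_{i-1}$ of degree $\deg z_i$.
\end{definition}

Comparing bases, we see that these relations present $\bar X$ if and only if the
elements $z_i^{p^{e_i}}-u_i^{p^{e_i}}$ generate the kernel of
$\bfk[z_1,z_2,\ldots]\to\tilde A_X$. In particular the latter condition does not
depend on $\bfk$.

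\begin{theorem}\label{thm:hoffman}
Let $\bfk$ be a nonzero commutative ring, let $\lambda\in\bfk$ and let $X$ be a
Hoffman set. The following are equivalent.
\begin{enumerate}
\item The algebra $\sha_\lambda(\tilde A_X)$ is Hopf.
\item The Hopf algebra structure of Lemma~\ref{lem:extend}(1) extends to
$\sha_\lambda(\tilde A_X)$.
\item Either $X$ is free, or there is a prime $p$ such that $p\bfk=0$ and $X$ is
$p$-triangular.
\end{enumerate}
\end{theorem}

In particular, the Hopf algebra of Theorem~\ref{thm:EG} extends to the whole free
Rota-Baxter algebra if and only if $X$ is free.

For algebras without a grading we need two more notions.

\begin{definition}
\begin{enumerate}
\item A finitely generated algebra $R$ over a perfect field is \emph{stably
reductive} if $R[T]\cong\calo(G)[T]$ for a smooth affine algebraic group $G$ with
reductive identity component and $\dim G\leq\dim R$.
\item Let $M_1,\ldots,M_h$ be modules over a ring $R$ of characteristic $p$. Their
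\emph{truncated symmetric algebra} is
\[
S_R(M_1,\ldots,M_h)=\mathrm{Sym}_R(M_1\oplus\cdots\oplus M_h)\big/
(m^{p^e}\mid m\in M_e,\ 1\leq e\leq h).
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $A\neq0$ be a finitely generated algebra over a perfect field $\bfk$ and let
$\lambda\in\bfk$. In characteristic $p$, put $R=A_\red$ and $h=h(A)$.
\begin{enumerate}
\item In characteristic zero, $\sha_\lambda(A)$ is Hopf if and only if $A$ is
stably reductive.
\item In characteristic $p$, $\sha_0(A)$ is Hopf if and only if $R$ is Hopf and
$A\cong S_R(M_1,\ldots,M_h)$ for finitely generated projective $R$-modules $M_e$
which are free for $e\geq2$.
\item In characteristic $p$, let $\lambda\neq0$ and let $A$ be split. Then
$\sha_\lambda(A)$ is Hopf if and only if $R$ is stably reductive and
$A\cong S_R(M_1,\ldots,M_h)$ for finitely generated projective $R$-modules $M_e$.
\end{enumerate}
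\end{theorem}

If $\Spec A$ is connected, then (3) holds without assuming that $A$ is split,
because either side of the equivalence provides a $\bfk$-point.

Both theorems rest on the three propositions below, whose proofs we postpone to
Section~\ref{sec:retract}. For an algebra $C$ of characteristic $p$ with
nilradical $N$, define ideals and $C_\red$-modules
\[
K_e(C)=\{c\in C\mid c^{p^e}=0\}\quad(e\geq0),\qquad
M_e(C)=\frac{K_e(C)+N^2}{K_{e-1}(C)+N^2}\quad(e\geq1).
\]
If $\bfk$ is a perfect field and $R$ is a reduced $\bfk$-algebra, then
\begin{equation}
K_e(R\ot C)=R\ot K_e(C),\qquad M_e(R\ot C)=R\ot M_e(C),
\label{eq:base}
\end{equation}
since the $p^e$-th powers of linearly independent elements of $R$ are linearly
independent.

Let $\frakm\subset C$ be an ideal with $C/\frakm=\bfk$. A family of elements
$y_i\in\frakm$, with exponents $e_i\in\{1,2,\ldots,\infty\}$, is \emph{adapted} if
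\begin{itemize}
\item $y_i\in K_{e_i}(C)$ whenever $e_i<\infty$;
\item for each integer $e\geq0$, the $y_i$ with $e_i>e$ are linearly independent
modulo $K_e(C)+\frakm^2$.
\end{itemize}
Given such exponents, we write $(z^{p^{\bf e}})$ for the ideal generated by the
$z_i^{p^{e_i}}$ with $e_i<\infty$.

\begin{proposition}\label{pp:adapted}
Let $C$ be a retract of a Hopf algebra over a perfect field $\bfk$ of
characteristic $p$, and let $y_1,\ldots,y_r\in\frakm$ be adapted. Then
$z_i\mapsto y_i$ embeds $\bfk[z_1,\ldots,z_r]/(z^{p^{\bf e}})$ into $C$. If $C$ is
finitely generated, it also embeds $\bfk[[z_1,\ldots,z_r]]/(z^{p^{\bf e}})$ into
the completion of $C$ at $\frakm$.
\end{proposition}

\begin{proposition}\label{pp:retract}
Let $A$ be a finitely generated retract of a Hopf algebra over a perfect field of
characteristic $p$. Then $R=A_\red$ is smooth, the $R$-modules $M_e(A)$ are
finitely generated and projective, and
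$A\cong S_R\big(M_1(A),\ldots,M_{h(A)}(A)\big)$.
\end{proposition}

\begin{proposition}\label{pp:reductive}
Let $R$ be a reduced finitely generated algebra over a perfect field. If $R[T]$ is
Hopf, then $R$ is stably reductive.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hoffman}]
Clearly (2) implies (1). Assume (3). If $X$ is free, $\tilde A_X$ is a polynomial
algebra. Otherwise the triangular change of variables $z_i\mapsto z_i-u_i$,
$i\in I$, shows that $\tilde A_X\cong\bfk[z_1,z_2,\ldots]/(z_i^{p^{e_i}}\mid i\in I)$.
In both cases $\tilde A_X$ is Hopf with primitive generators, and
Lemma~\ref{lem:extend} gives (2).

Now assume (1), and suppose that $X$ is not free.

\smallskip
\noindent\emph{Step 1: some prime $p$ is zero in $\bfk$.}
We adapt the classical argument of Hopf and Borel (see~\cite{M-M}). Let
$\rho:\sha_\lambda(\tilde A_X)\to\tilde A_X$ be a retraction. After a translation
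the counit is $\epsilon\rho$. Restrict the coproduct to $\tilde A_X$ and compose
with $\rho\ot\rho$. By the counit axioms, this gives an algebra map
$\mu:\tilde A_X\to\tilde A_X\ot\tilde A_X$ with
\[
\mu(x_i)\in x_i\ot1+1\ot x_i+A_X\ot A_X .
\]
The length of a monomial $z^a=\prod z_i^{a_i}$ is $\sum a_i$. Choose $z^a$ of
least length $n$ such that $x^a=0$, or $x^a=x^{a'}$ for some $a'\neq a$. Then
$n\geq2$, and in the second case $z^{a'}$ has length at least $n$. By minimality,
$x_i\mapsto z_i$ defines an algebra map
$\pi:\tilde A_X\to\bfk[z_1,z_2,\ldots]/(z_1,z_2,\ldots)^n$. The component of total
length $n$ of $(\pi\ot\pi)\mu(x^a)$ is
\[
\sum_{b\neq0,a}\ \prod_i\binom{a_i}{b_i}\ z^b\ot z^{a-b}.
\]
The same component for $x^{a'}$ involves only tensors $z^b\ot z^c$ with $b+c=a'$.
So in either case all the displayed coefficients vanish in $\bfk$. If $z^a$
involved two variables, one coefficient would be $1$. Hence $z^a=z_i^n$, and
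$\binom nb=0$ in $\bfk$ for $0<b<n$. The greatest common divisor of these integers
is $p$ if $n$ is a power of a prime $p$, and is $1$ otherwise. As $\bfk\neq0$, we
obtain $p\bfk=0$.

\smallskip
\noindent\emph{Step 2: $X$ is $p$-triangular.}
Condition (1) is preserved by base change. So we may assume that $\bfk$ is an
algebraically closed field of characteristic $p$. Put $C=\tilde A_X$ and
$\frakm=A_X$. Let $e_i$ be the least $e\geq1$ such that
$x_i^{p^e}=u(x)^{p^e}$ for some $u$ which is $0$ or a monomial in
$z_1,\ldots,z_{i-1}$ of degree $\deg z_i$, and let $u_i$ be such a $u$. If there
is no such $e$, put $e_i=\infty$ and $u_i=0$. The elements $y_i=x_i-u_i(x)$ give a
basis of $\frakm/\frakm^2$. We claim that they are adapted. It suffices to show,
for $e\geq1$, that $K_e(C)$ lies in
\[
W=\frakm^2+\sum_{e_i\leq e}\bfk y_i .
\]

Put $q=p^e$. The $q$-th power map sends $X$ into $\bar X$. Hence $K_e(C)$ is
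spanned by the differences $v-w$ with $v,w\in\bar X$ and $v^q=w^q$. If $v$ or $w$
is an $x_i$ with $e_i\leq e$, replace it by $u_i(x)$. This changes neither its
$q$-th power nor its class modulo $W$. The process stops, because it either lowers
the index or produces an element of $\frakm^2$. So we may assume that neither $v$
nor $w$ is such an $x_i$, and that $v\neq w$.

Suppose that one of them is still a generator, say $v=x_i$ with $i$ as large as
possible. If $v^q=0$, then $e_i\leq e$. If $v^q\neq0$, then $\deg w=\deg x_i$, so
$w$ is a monomial in $x_1,\ldots,x_{i-1}$, and again $e_i\leq e$. Both cases are
excluded. Thus $v-w\in\frakm^2$, proving the claim.

Proposition~\ref{pp:adapted}, applied to finite subfamilies, shows that the map
$z_i\mapsto y_i$ has kernel $(z^{p^{\bf e}})$. Therefore the kernel of
$z_i\mapsto x_i$ is generated by the $(z_i-u_i)^{p^{e_i}}$ with $e_i<\infty$. So
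$X$ is $p$-triangular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If $A=\bfk$, both conditions hold. Otherwise $\sha_\lambda(A)\cong A[T]$ by
Theorem~\ref{thm:ring}, and this is Hopf if $A$ is stably reductive. Conversely,
Hopf algebras over a field of characteristic zero are reduced, by Cartier's
theorem~\cite[11.4]{Wa}. So $A$ is reduced and Proposition~\ref{pp:reductive}
applies.

For the other parts we use the Eilenberg swindle (see~\cite{Bass}): if $M$ is a
finitely generated projective $R$-module and $R^{(T)}$ is the free module on $T$,
then $M\oplus R^{(T)}\cong R^{(T)}$. Tensoring $S_R(M_1,\ldots,M_h)$ with $D_e$
replaces $M_e$ by $M_e\oplus R^{(T)}$. So for finitely generated projective $M_e$,
\begin{equation}
S_R(\ldots,M_e,\ldots)\ot D_e\cong S_R(\ldots,0,\ldots)\ot D_e .
\label{eq:swindle}
\end{equation}

(2) By Theorem~\ref{thm:ring}, $\sha_0(A)$ is isomorphic to $\calh=A\ot D_1$.
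Suppose that $A$ has the stated form. By Eq.~(\ref{eq:swindle}), $\calh$ is the
tensor product of $R$, $D_1$ and algebras $\bfk[z]/(z^{p^e})$, so it is Hopf.

Conversely, let $\calh$ be Hopf. Its nilradical is a Hopf ideal because $\bfk$ is
perfect. So $R=\calh_\red$ is Hopf, and $G=\Spec R$ is a closed subgroup of
$\calg=\Spec\calh$. By Proposition~\ref{pp:retract}, it remains to show that
$M_e(A)$ is free for $e\geq2$. The kernel $J$ of the retraction $\calh\to A$ that
kills $T$ lies in $K_1(\calh)$. Hence $K_e(\calh)=K_e(A)\oplus J$ for $e\geq1$,
and $M_e(\calh)\cong M_e(A)$ for $e\geq2$. Call this module $M$.

By Eq.~(\ref{eq:base}), $M_e(R\ot\calh)$ is the pullback $\mathrm{pr}_2^*M$ of $M$
to $G\times G$. This module depends only on the ring $R\ot\calh$. The automorphism
$(g,x)\mapsto(g,gx)$ of $G\times\calg$ therefore gives an isomorphism
$m^*M\cong\mathrm{pr}_2^*M$, where $m$ is the multiplication of $G$. On
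$G\times\{1\}$ the left side restricts to $M$ and the right side to a free module.

(3) If $\dim A=0$, then $R\cong\bfk^n=\calo(\ZZ/n\ZZ)$ for some $n$, since $A$ is
split. In this case $R$ is both Hopf and stably reductive.

Suppose that $A$ has the stated form. By Theorem~\ref{thm:ring} and
Eq.~(\ref{eq:swindle}), $\sha_\lambda(A)$ is the tensor product of
$E\ot D_1\ot\cdots\ot D_h$ with $R$ if $\dim A=0$, and with $R[T]$ if $\dim A>0$.
In both cases it is Hopf.

Conversely, let $\sha_\lambda(A)$ be Hopf. By Proposition~\ref{pp:retract}, it
remains to show that $R$ is stably reductive when $\dim A>0$. The algebra
$\sha_\lambda(A)_\red\cong R[T]\ot E$ is Hopf; let $\calg$ be its spectrum. Write
$R=R_1\times\cdots\times R_n$ with each $\Spec R_i$ connected. These schemes are
smooth and have $\bfk$-points, so they are geometrically integral. The space
$\Spec E$ is the profinite set $\FF_p^T$, and all its points are rational. Thus
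the connected components of $\calg$ are copies of the $\Spec R_i[T]$, and every
$i$ occurs.

The component $\calg^0$ of the identity is geometrically integral, so it is a
closed subgroup. Every other component has a $\bfk$-point and is therefore a
translate of $\calg^0$. Hence $R[T]\cong\calo(\calg^0\times\ZZ/n\ZZ)$ is Hopf, and
Proposition~\ref{pp:reductive} applies.
\end{proof}

\section{Retracts of Hopf algebras}
\label{sec:retract}

In this section $\bfk$ is a perfect field. Besides the basic theory of affine
algebraic groups~\cite{Mi1}, we use two classical facts.
\begin{itemize}
\item[H1.] A Hopf algebra over $\bfk$ is the directed union of its finitely
generated Hopf subalgebras, and is faithfully flat over each of them
\cite[3.3 and 14.1]{Wa}.
\item[H2.] In characteristic $p$, the completion of a finitely generated Hopf
algebra at its augmentation ideal is isomorphic to
$\Lambda=\bfk[[z_1,\ldots,z_n]]/(z^{p^{\bf f}})$ for some exponents
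$f_j\in\{1,2,\ldots,\infty\}$ \cite[III, \S3, no.~6]{D-G}.
\end{itemize}

We also need two remarks on $K_e$. Taking $p^e$-th powers term by term shows that
\begin{equation}
K_e(\Lambda)=(z_j\mid f_j\leq e)+\big(z_j^{p^{f_j-e}}\mid e<f_j<\infty\big).
\label{eq:model}
\end{equation}
If $C$ is finitely generated and $\hat C$ is its completion at a maximal ideal,
then
\begin{equation}
K_e(\hat C)=K_e(C)\hat C.
\label{eq:complete}
\end{equation}
Indeed, the $p^e$-th power map makes its target a finite $C$-module, its
completion is the $p^e$-th power map of $\hat C$, and completion is exact.

\begin{proof}[Proof of Proposition~\ref{pp:adapted}]
Let $\rho:\calh\to C$ be a retraction with $\calh$ Hopf. After a translation, the
augmentation ideal of $\calh$ is $\rho^{-1}(\frakm)$. Choose a finitely generated
Hopf subalgebra $H$ containing $y_1,\ldots,y_r$, and containing $C$ if $C$ is
finitely generated. Let $\frakn$ be its augmentation ideal. Since $\rho$ maps
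$K_e(H)+\frakn^2$ into $K_e(C)+\frakm^2$, the family $(y_i)$ is adapted in $H$. By
Eq.~(\ref{eq:complete}) it is adapted in $\hat H$, which we identify with the
algebra $\Lambda$ of H2.

Let $V=\frakn/\frakn^2$, let $V_e\subseteq V$ be the image of $K_e(\Lambda)$, and
let $V'=\bigcup_eV_e$. By Eq.~(\ref{eq:model}), the $z_j$ with $f_j=e$ give a
basis of $V_e/V_{e-1}$, and those with $f_j=\infty$ give a basis of $V/V'$. The
$y_i$ with $e_i=e$ are independent in $V_e/V_{e-1}$; complete them to a basis by
elements of $K_e(\Lambda)$. The $y_i$ with $e_i=\infty$ are independent in $V/V'$;
complete them to a basis by elements of the maximal ideal.

After renumbering the $z_j$, we have elements $y_1,\ldots,y_n$ which span $V$,
with $f_i=e_i$ for $i\leq r$ and $y_j^{p^{f_j}}=0$ whenever $f_j<\infty$. So
$z_j\mapsto y_j$ is a surjective endomorphism of the Noetherian ring $\Lambda$,
hence an automorphism. In particular the map
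\[
\bfk[[z_1,\ldots,z_r]]/(z^{p^{\bf e}})\to\hat H,\qquad z_i\mapsto y_i,
\]
is injective. On polynomials it factors through the subalgebra of $C$ generated by
the $y_i$. If $C\subseteq H$, the whole map factors through $\hat C$. Both
assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:retract}]
Let $N$ be the nilradical of $A$, and put $M_e=M_e(A)$ and $h=h(A)$. We first show
that $R$ is smooth, that the $R$-modules $M_e$ and $N^j/N^{j+1}$ are projective,
and that
\begin{equation}
\sum_{j\geq0}\operatorname{rank}N^j/N^{j+1}
=\prod_{e=1}^hp^{\,e\operatorname{rank}M_e}
\label{eq:rank}
\end{equation}
at every point of $\Spec R$. For this we may assume that $\bfk$ is algebraically
closed, by Eq.~(\ref{eq:base}), and we may complete at a maximal ideal $\frakm$.

The images of the $K_e(A)$ form a finite filtration of $\frakm/\frakm^2$. A basis
of $\frakm/\frakm^2$ compatible with this filtration lifts to an adapted family.
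The resulting map $\bfk[[z_1,\ldots,z_r]]/(z^{p^{\bf e}})\to\hat A$ is surjective,
and it is injective by Proposition~\ref{pp:adapted}. By Eqs.~(\ref{eq:model})
and~(\ref{eq:complete}), the ideal $N\hat A$ is generated by the $z_i$ with
$e_i<\infty$. So $\hat R$ is the power series ring in the other variables. By the
same equations, $\hat M_e$ is free over $\hat R$ on the $z_i$ with $e_i=e$.
Finally, the completion of $\bigoplus_jN^j/N^{j+1}$ is free on the nonzero
monomials in the $z_i$ with $e_i<\infty$. This proves the three assertions.

Return to the given field. Since $R$ is smooth and $N$ is nilpotent, $A\to R$ has
an algebra section. This makes $A$ a finitely generated projective $R$-module,
whose rank is given by Eq.~(\ref{eq:rank}). Choose $R$-linear sections of the
surjections $K_e(A)\to M_e$. They define an $R$-algebra map
$S_R(M_1,\ldots,M_h)\to A$. It is surjective, because the images of the sections
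span $N/N^2$ and $N$ is nilpotent. Its source and target are projective of the
same rank, so it is an isomorphism.
\end{proof}

In the last proposition the difficulty is that the group scheme $\Spec R[T]$ has
infinite type. We control it by the top degree of cohomology, an invariant that
Popov~\cite{Po} used to read off the dimension of the unipotent radical from the
underlying variety of an algebraic group.

Let $H^*$ denote \'etale cohomology over $\bar\bfk$ with coefficients in
$\QQ_\ell$, where $\ell$ is invertible in $\bfk$. We use the following facts
\cite{Mi2,De}. Taking the product with an affine space does not change $H^*$.
Pullback along a finite flat surjection is injective. If $Y$ is affine of finite
type, then $H^m(Y)=0$ for $m>\dim Y$. If $L$ is a connected reductive group, then
$H^{\dim L}(L)\neq0$, since $H^*(L)$ is an exterior algebra on generators whose
degrees add up to $\dim L$ \cite[Sommes trig., \S8]{De}.

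\begin{proof}[Proof of Proposition~\ref{pp:reductive}]
By H1, $\calh=R[T]$ is the union of a chain $H_1\subseteq H_2\subseteq\cdots$ of
finitely generated Hopf subalgebras. They are reduced, so the groups
$G_i=\Spec H_i$ are smooth. The maps $G_j\to G_i$ for $j\geq i$ are faithfully
flat.

\smallskip
\noindent\emph{Step 1: we may assume that these maps have smooth connected
kernels.}
Fix $i$. For $j\geq i$ let $N_j$ be the kernel of $G_j\to G_i$, and put
$N'_j=(N_j^0)_\red$. This is a smooth connected subgroup, and it is normal in
$G_j$ because $G_j$ is smooth and $\bfk$ is perfect. The group scheme
$Q_j=N_j/N'_j$ is finite. The maps $N_{j+1}\to N_j$ are faithfully flat, and hence
so are the maps $Q_{j+1}\to Q_j$.

We claim that the orders of the $Q_j$ are bounded. For this we may assume that
$\bfk$ is algebraically closed. Choose $n$ with $H_i\subseteq R[t_1,\ldots,t_n]$,
and let $H_i^+$ be the augmentation ideal of $H_i$. Then
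\[
\calh/H_i^+\calh=C[t_{n+1},t_{n+2},\ldots]
\]
with $C$ finitely generated. This ring has finitely many minimal primes, and its
local rings at these primes have finite length. Let $c$ be the sum of the lengths.
The ring is faithfully flat over $\calo(N_j)=H_j/H_i^+H_j$, hence over
$\calo(Q_j)$. So every point of $Q_j$ lies under one of the minimal primes. A flat
local map of Artinian rings does not decrease length. Hence
$\dim_\bfk\calo(Q_j)\leq c$, as claimed.

Thus there is a $j_0$ such that $Q_j\to Q_{j_0}$ is an isomorphism for
$j\geq j_0$. Put $G'_i=G_{j_0}/N'_{j_0}$. Then $H_i\subseteq\calo(G'_i)$, and the
kernel of $G_j\to G'_i$ is $N'_j$ for $j\geq j_0$. If $H$ is any finitely
generated Hopf subalgebra containing $\calo(G'_i)$, the kernel of
$\Spec H\to G'_i$ is a quotient of some $N'_j$, so it is smooth and connected. Now
replace $(H_i)$ by a cofinal chain chosen among the $\calo(G'_i)$.

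\smallskip
\noindent\emph{Step 2: the reductive quotients are bounded.}
Let $U_i$ be the unipotent radical of $G_i^0$, and put $L_i=G_i^0/U_i$. There are
induced surjections $L_j\to L_i$. Over a perfect field a smooth connected
unipotent group is split. So it is an affine space, and its torsors over affine
schemes are trivial. In particular $H^*(L_i)\cong H^*(G_i^0)$.

We show that $m=\dim L_i$ is at most $\dim R$. Choose $n$ and $j$ with
\[
H_i\subseteq R[t_1,\ldots,t_n]\subseteq H_j .
\]
Over $\bar\bfk$, the reductive group $L_j$ has a smooth connected subgroup that
maps to $L_i$ by an isogeny. So $H^m(L_i)\to H^m(L_j)$ is injective, and therefore
$H^m(G_i)\to H^m(G_j)$ is nonzero. This map factors through
$H^m(\Spec R[t_1,\ldots,t_n])=H^m(\Spec R)$. Hence $m\leq\dim R$.

\smallskip
\noindent\emph{Step 3: conclusion.}
Discarding finitely many terms, we may assume that $\dim L_i$ is constant. The
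kernel of $G_{i+1}\to G_i$ is smooth and connected, and it maps into the finite
kernel of $L_{i+1}\to L_i$. So it lies in $U_{i+1}$ and is unipotent. By the
remark on torsors in Step 2, $H_{i+1}$ is a polynomial algebra over $H_i$.
Likewise $H_1$ is a polynomial algebra over $\calo(G)$, where $G=G_1/U_1$. Thus
$R[T]$ is a polynomial algebra over $\calo(G)$ in countably many variables. There
are infinitely many of them, since $R[T]$ is not finitely generated. Finally,
$G^0=L_1$ is reductive of dimension at most $\dim R$.
\end{proof}

\section{Low dimensions and examples}
\label{sec:examples}

We finish by making Theorem~\ref{thm:main} explicit in small dimensions, and by
showing that it applies to algebras with no coproduct.

\begin{corollary}\label{co:finite}
Let $A\neq0$ be a finite dimensional algebra over an algebraically closed field of
characteristic $p$. For $\lambda\neq0$, the algebra $\sha_\lambda(A)$ is Hopf if
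and only if each local factor of $A$ has the form
\[
\bfk[z_1,\ldots,z_r]/(z_1^{p^{e_1}},\ldots,z_r^{p^{e_r}}),\qquad r\geq0,\ e_i\geq1.
\]
For $\lambda=0$ it is Hopf if and only if, in addition, the exponents $e_i\geq2$
form the same multiset for all the local factors.
\end{corollary}

\begin{proof}
Here $R=\bfk^n$ is Hopf and stably reductive. Every finitely generated $R$-module
is projective, and it is free exactly when its rank is constant.
\end{proof}

For example, $A=\bfk\times\bfk[z]/(z^p)$ is not Hopf, since its two local rings
are not isomorphic, but $\sha_\lambda(A)$ is Hopf for every $\lambda$. For
$A=\bfk\times\bfk[z]/(z^{p^2})$, the algebra $\sha_\lambda(A)$ is Hopf if and only
if $\lambda\neq0$.

\begin{corollary}\label{co:surface}
Let $A$ be a finitely generated domain of dimension $d\leq2$ over an algebraically
closed field of characteristic zero. Then $\sha_\lambda(A)$ is Hopf if and only if
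$A\cong\bfk[z_1^{\pm1},\ldots,z_r^{\pm1},z_{r+1},\ldots,z_d]$ for some
$0\leq r\leq d$.
\end{corollary}

\begin{proof}
The listed algebras are Hopf, so the condition is sufficient. Conversely, by
Theorem~\ref{thm:main} we can write $A[T]=\calo(G)[T']$, where $T'$ is another set
of variables and $G$ is connected and reductive of dimension at most two. So $G$
is a torus. Since $\calo(G)$ is generated by units and the units of $A[T]$ lie in
$A$, we have $\calo(G)\subseteq A$. Thus $A$ is an $\calo(G)$-algebra retract of a
polynomial algebra over $\calo(G)$ in finitely many variables.

Over a factorial domain, such a retract of transcendence degree at most one is a
polynomial algebra~\cite[Theorem~3.5]{Co}. In the remaining case $G$ is trivial
and $d=2$. Over a field of characteristic zero, a retract of transcendence degree
two of a polynomial algebra is again a polynomial algebra (\cite{Na},
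\cite[Theorem~5.8]{C-D-D-G}).
\end{proof}

So for these domains $\sha_\lambda(A)$ is Hopf only when $A$ is. This fails in
every higher dimension. The threefold below is one of the exotic spheres of
Dubouloz and Finston~\cite{D-F}, and the use of de Rham cohomology to separate it
from $\mathrm{SL}_2$ is their idea.

\begin{theorem}\label{thm:exotic}
For $d\geq3$, let
\[
A=\CC[x,y,u,v,s_1^{\pm1},\ldots,s_{d-3}^{\pm1}]/(x^2v-yu-1).
\]
Then $\sha_\lambda(A)$ is Hopf for every $\lambda\in\CC$, but $A$ admits no
bialgebra structure.
\end{theorem}

\begin{proof}
The threefold $Y=\{x^2v-yu=1\}$ and $\mathrm{SL}_2=\{xv-yu=1\}$ are affine, and
both are torsors under the additive group over the punctured $(x,y)$-plane. Their
fibre product gives $Y\times{\mathbb A}^1\cong\mathrm{SL}_2\times{\mathbb A}^1$
\cite[\S1.2]{D-F}. So $A$ is stably reductive, and $\sha_\lambda(A)$ is Hopf. It
also follows that the units of $A$ are the nonzero scalar multiples of monomials
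in the $s_i^{\pm1}$, and that $Z=(\Spec A)(\CC)$ is homotopy equivalent to
$S^3\times(S^1)^{d-3}$. In particular $H^d(Z,\CC)\neq0$.

Suppose that $A$ is a bialgebra. Then $Z$ is an affine algebraic monoid, hence a
closed submonoid of a matrix algebra. For $a\in Z$, left multiplication by $a$ is
homotopic to the identity. So the Zariski closure of $aZ$ has nonzero $H^d$. Being
affine, it has dimension $d$, and so it equals $Z$. It thus contains the identity
matrix, and $\det a\neq0$. Hence $Z$ is a closed submonoid of a general linear
group, and is therefore a group. Its unipotent radical is trivial since
$H^d(Z,\CC)\neq0$. A nonzero invariant $d$-form on the reductive group $Z$
vanishes nowhere. It is not exact, since its integral over a maximal compact
subgroup is nonzero.

On the other hand, the residue form
\[
\omega=\frac{dx\wedge dy\wedge du}{x^2}\wedge\frac{ds_1}{s_1}\wedge\cdots\wedge
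\frac{ds_{d-3}}{s_{d-3}}
\]
is regular and nowhere zero on $Z$. Every algebraic $d$-form with these properties
is a unit times $\omega$. The action $(x,v)\mapsto(\tau x,\tau^{-2}v)$ of
$\CC^\times$, fixing the other coordinates, multiplies all these forms by
$\tau^{-1}$. A connected group acts trivially on cohomology, so all of them are
exact. This is a contradiction.
\end{proof}

By Lemma~\ref{lem:extend}(2), when $A$ is not Hopf, no Hopf algebra structure on
$\sha_\lambda(A)$ extends the quasi-shuffle coproduct. We leave two matters open.
Theorem~\ref{thm:main} does not treat imperfect fields, nor disconnected
non-split algebras in characteristic $p$ and nonzero weight. Also, we do not give
an explicit list of the stably reductive algebras in higher dimensions. Such a
list would include every variety whose cylinder is an affine space.

\end{document}
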